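\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{q}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{point}[thm]{}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\tilde}{\widetilde}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\red}{{\rm red}}
\newcommand{\perf}{{\rm perf}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
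\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}
\title[Degenerations in Positive and Mixed Characteristic]
{Degenerations of Rationally Connected Varieties in Positive and Mixed Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend a theorem of Hogadi and Xu to residue fields of characteristic $p$.
In equal characteristic and in unramified mixed characteristic, a degeneration
of separably rationally connected varieties over a field containing
$\overline{\F}_p$ has a geometrically irreducible subvariety all of whose
birational models are rationally chain connected. In mixed characteristic,
when $p$ exceeds a bound depending only on the dimension, it has a rationally
connected subvariety over any residue field.
\end{abstract}

\maketitle

\section{Introduction}

\noindent In this paper fields have arbitrary characteristic. A variety is
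integral, but need not be geometrically integral. A nonempty proper $k$-scheme
is {\it rationally chain connected} if, for every algebraically closed field
$K\supset k$, any two of its $K$-points lie on a chain of rational curves. It
is enough to find the chain over an extension of $K$. A geometrically
irreducible proper variety is {\it rationally connected} if two general
geometric points lie on one irreducible rational curve. A smooth projective
geometrically connected variety is {\it separably rationally connected} if it
has a very free rational curve over $\overline k$. Our reference for these
notions is \cite{Kol96}.

Koll\'ar \cite{Kol07} found a geometrically irreducible subvariety in every
degeneration of Fano varieties in characteristic zero. Hogadi and Xu
\cite{HX} showed that, still in characteristic zero, every degeneration of
rationally connected varieties has a rationally connected subvariety defined
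over the residue field (see (\ref{hx})). Their proof rests on resolution of
singularities, vanishing theorems and the minimal model program. The following
problem is recorded as open in \cite{Ka}, with a reference to
(\cite{CT}, 7.9).

\begin{q}\label{mainq}
Let $X_0$ be a degeneration of separably rationally connected varieties over a
field $k$ of characteristic $p>0$. Does $X_0$ have a rationally connected
subvariety defined over $k$?
\end{q}

\noindent Over a finite field there is a rational point (\cite{Es},
\cite{FR}, \cite{EX}). When $k$ contains an algebraically closed field, Starr
\cite{St} found a geometrically irreducible subvariety, and Qu \cite{Qu}
bounded its dimension from below in the Fano case. These two results put no
rational curves on the subvariety. Under the same hypothesis on $k$, de Jong
had treated characteristic zero (see \cite{St}).

Rational chain connectedness of the subvariety would be too weak a conclusion,
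since every cone has this property. We ask for it on all birational models.

\begin{defn}
A proper $k$-variety $Z$ is {\it birationally chain connected} if it is
geometrically irreducible and every proper $\overline k$-variety birational to
$(Z_{\overline k})_{\red}$ is rationally chain connected.
\end{defn}

\noindent Rationally connected varieties have this property. In characteristic
zero the two notions are equivalent, by resolution of singularities and
(\cite{Kol96}, IV.3.10). Our main result is the following. It puts no
restriction on the characteristic or on the dimension.

\begin{thm}\label{main}
Let $\pi:X\to C$ be a proper morphism to an integral Noetherian scheme. Let
$0\in C$ be a point with local ring $(R,\fm)$ and residue field $k$. Assume that
\begin{enumerate}
\item $R$ is regular, and contains either a field, or a discrete valuation ring
with finite residue field whose uniformizer lies in $\fm\setminus\fm^2$,
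\item the generic fibre of $\pi$ is smooth, projective and separably rationally
connected, and
\item $k$ contains an algebraic closure of its prime field.
\end{enumerate}
Then $X_0=\pi^{-1}(0)$ has a closed subvariety, defined over $k$, which is
geometrically irreducible and birationally chain connected.
\end{thm}

\noindent In mixed characteristic we answer (\ref{mainq}) completely for all
but finitely many primes in each dimension. Here the residue field, the
ramification and the degree of the generic fibre are arbitrary.

\begin{thm}\label{large}
For every $n$ there is an integer $p_0(n)$ with the following property. Let
$\pi:X\to C$ be a proper morphism to an integral Noetherian scheme and let
$0\in C$. Assume that
\begin{enumerate}
\item $C$ is regular at $0$ and its function field has characteristic zero,
\item the generic fibre of $\pi$ is a rationally connected variety of dimension
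at most $n$, and
\item $k(0)$ has characteristic greater than $p_0(n)$.
\end{enumerate}
Then $X_0$ has a closed subvariety, defined over $k(0)$, which is geometrically
irreducible and rationally connected.
\end{thm}

\noindent The proof of (\ref{main}) uses none of the three tools of \cite{HX}
named above. Following Starr, we lift curves from the special fibre of the base
and apply the theorem of de Jong and Starr. The main work lies in the following
criterion. Over the complex numbers it is a theorem of Graber, Harris, Mazur
and Starr \cite{GHMS}. Their proof passes to the maximal rationally connected
quotient and uses that this quotient is not uniruled, which is a fact of
characteristic zero. We give a different argument.

\begin{thm}\label{criterion}
Let $k$ be a finitely generated extension of an algebraically closed field
$\kappa$ and let $Y$ be a proper $k$-scheme. Assume that
$Y(L^{\perf})\neq\emptyset$ for every $\kappa$-embedding of $k$ into the
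function field $L$ of a curve over an algebraically closed extension of
$\kappa$. Then $Y$ has a birationally chain connected closed subvariety.
\end{thm}

\noindent Here $L^{\perf}$ is the perfect closure. We note two further
consequences. The first allows a singular base. The group in it may act wildly,
so the base need not be $klt$. Its birational case is an analogue of
(\cite{HX}, 1.3).

\begin{cor}\label{quotcor}
Let $C$ be the quotient of a smooth quasi-projective variety over an
algebraically closed field by a finite group. Let $\pi:X\to C$ be a proper
morphism whose generic fibre is smooth, projective and separably rationally
connected, for instance a birational morphism. Then for every $0\in C$ the fibre
$X_0$ has a birationally chain connected subvariety defined over $k(0)$.
\end{cor}

\begin{cor}\label{cicor}
For every $n$ there is an integer $m\geq 1$ with the following property. Let
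$k$ be a field of any characteristic over which $x^m-1$ splits. Then the common
zero locus in $\P^n_k$ of forms of positive degrees $d_i$ with $\sum d_i\leq n$
has a birationally chain connected subvariety defined over $k$.
\end{cor}

\begin{rem}
These results do not settle (\ref{mainq}) in full. Outside the range of
(\ref{large}) we have not removed hypothesis (3) of (\ref{main}), nor the
restriction on ramification in hypothesis (1). We also do not prove that, in
characteristic $p$, the chains in (\ref{main}) can be replaced by irreducible
curves.
\end{rem}

\noindent Section \ref{section:known} collects the results we quote. Section
\ref{section:bcc} shows that birational chain connectedness can be tested on
one model and spreads out in families. Theorem (\ref{criterion}) is proved in
Section \ref{section:curves}, and Theorem (\ref{main}) and the corollaries in
Section \ref{section:deg}. Section \ref{section:large}, which is independent of
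Sections \ref{section:bcc}--\ref{section:deg}, proves Theorem (\ref{large}).

\section{Summary of known results}\label{section:known}

\noindent We begin with the theorem that we are extending. It is used only in
the proofs of (\ref{large}) and (\ref{cicor}).

\begin{thm}[\cite{HX}, 1.2]\label{hx}
Consider a dominant proper morphism of varieties in characteristic zero, with
$klt$ target and rationally connected generic fibre. Every fibre has a
rationally connected subvariety defined over the residue field of its base
point.
\end{thm}

\begin{thm}[\cite{GHS}; \cite{dJS}; \cite{Kol96}, IV.6.10]\label{djs}
Let $X\to B$ be a projective morphism from a variety onto a smooth projective
curve over an algebraically closed field. If the generic fibre is smooth and
separably rationally connected, there is a section. Its values can be
prescribed at finitely many points where the fibre is smooth and separably
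rationally connected.
\end{thm}

\noindent Separable rational connectedness is an open condition in smooth
projective families (\cite{Kol96}, IV.3.11). If the generic fibre of a
projective family over an integral base is rationally chain connected, so are
all fibres over a dense open set (\cite{Kol96}, IV.3.5).

\begin{thm}[\cite{dJ}, 7.3]\label{alt}
Let $Z$ be a projective variety over an algebraically closed field. There are a
smooth projective variety $V$, a finite group $G$ acting on $V$, and a
surjective morphism $V/G\to Z$ inducing a finite purely inseparable extension
of function fields.
\end{thm}

\begin{thm}[\cite{Po}]\label{popescu}
If a homomorphism $\Lambda\to R$ of Noetherian rings is flat with geometrically
regular fibres, then $R$ is a filtered colimit of smooth $\Lambda$-algebras.
\end{thm}

\noindent The last two results are needed only in Section \ref{section:large}.
For the use of (\ref{mmp}) over fields which are not algebraically closed, see
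\cite{HX} and \cite{Pi}.

\begin{thm}[\cite{BCHM}, \cite{Zh}, \cite{Bi}]\label{mmp}
Over a field of characteristic zero, a smooth projective rationally connected
variety of positive dimension is birational to a Mori fibre space with terminal
singularities. Terminal Fano varieties are rationally connected, and those of a
given dimension form a bounded family.
\end{thm}

\noindent A field is {\it geometrically-$C_1$} if all smooth projective
separably rationally connected varieties over it have rational points.

\begin{thm}[\cite{Ka}, 3.1.5 and 5.2.1]\label{kartas}
An ultraproduct of geometrically-$C_1$ fields is geometrically-$C_1$. A
henselian valued field with divisible value group is geometrically-$C_1$ if its
residue field is geometrically-$C_1$ of characteristic zero.
\end{thm}

\section{Birationally Chain Connected Varieties}\label{section:bcc}

\noindent In this section we show that a quotient $V/G$ as in (\ref{alt}) can
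take the place of a resolution of singularities.

\begin{point}\label{easy}
We use three elementary facts about proper varieties.
\begin{enumerate}
\item Rational chain connectedness passes in both directions along a finite
universal homeomorphism. Indeed, a rational curve lifts after composition with
a power of Frobenius.
\item If $Z\dashrightarrow Z'$ is dominant and $Z$ is birationally chain
connected, so is $Z'$. Indeed, each model of $Z'$ is the image of a model of
$Z$.
\item If $Z'\dashrightarrow Z$ is dominant, generically finite and purely
inseparable, and $Z$ is birationally chain connected, so is $Z'$. To see this,
work over $\overline k$ and let $Z''$ be a model of $Z'$. A high power
$Z''\to Z''^{(q)}$ of the relative Frobenius factors rationally through $Z$.
Now apply (2) and (1).
\end{enumerate}
\end{point}

\noindent The next lemma is classical (cf. \cite{Mu}).

\begin{lem}\label{murre}
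Let $V'\to V$ be a proper birational morphism of varieties over an
algebraically closed field $\Omega$, with $V$ smooth. Two $\Omega$-points
$a,b$ of the same fibre are joined by a chain of rational curves in that fibre.
\end{lem}

\begin{proof}
Choose arcs $\Spec\Omega[[t]]\to V'$ centred at $a$ and $b$ whose generic
points lie in the locus where $V'\to V$ is an isomorphism. Let
$\alpha(t),\beta(t)$ be their images, written in formal coordinates on $V$
centred at the common image of $a$ and $b$. The sum $\alpha(t_1)+\beta(t_2)$
defines a morphism $\Spec\Omega[[t_1,t_2]]\to V$, which lifts to a rational map
to $V'$. Resolve this map by blowing up closed points. The closed fibre is a
point or a tree of rational curves. The strict transforms of the two axes meet
it in points which map to $a$ and $b$.
\end{proof}

\begin{lem}\label{twist}
Let a finite group $G$ act on a smooth quasi-projective variety $V$ over an
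algebraically closed field $\Omega$. Let $L$ be the perfect closure of the
function field of a curve over $\Omega$, and let $x\in (V/G)(L)$. Then there
are a smooth geometrically connected $L$-variety $V^{\dagger}$, a dominant
morphism $V^{\dagger}\to (V/G)_L$, and an $L$-point of $V^{\dagger}$ over $x$.
\end{lem}

\begin{proof}
Choose $y\in V(\overline L)$ over $x$. Let $H$ be its stabilizer and $N$ the
normalizer of $H$. For $\sigma\in\Gal(\overline L/L)$ write
$\sigma y=g_\sigma^{-1}y$ with $g_\sigma\in G$. The actions of $G$ and of the
Galois group commute. Hence $g_\sigma\in N$, and $\sigma\mapsto g_\sigma H$ is
a continuous homomorphism to $N/H$. By Tsen's theorem the Galois group has
cohomological dimension at most one, so this lifts to a homomorphism to $N$
(\cite{Se}, I.5.9). Let $V^{\dagger}$ be the twist of $V_L$ by the lift. The
twisted Galois action fixes $y$.
\end{proof}

\begin{prop}\label{onemodel}
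A projective variety $Z$ over an algebraically closed field $\Omega$ is
birationally chain connected if and only if there is a surjective morphism
$V/G\to Z$, where $V$ is a smooth projective variety, $G$ is a finite group,
and $V/G$ is rationally chain connected.
\end{prop}

\begin{proof}
Necessity follows from (\ref{alt}) and (\ref{easy}(3)). For sufficiency, by
(\ref{easy}(2)) it is enough to consider a proper birational morphism
$Q\to V/G$ and to show that $Q$ is rationally chain connected. The hypothesis
survives an extension of $\Omega$, so we need only join $\Omega$-points.

Let $V'$ be the component of $V\times_{V/G}Q$ which dominates $V$. It is
$G$-stable and birational to $V$. Each fibre of $Q\to V/G$ is therefore the
image of one fibre of $V'\to V$. By (\ref{murre}), any two of its points are
joined by a chain.

It remains to lift rational curves from $V/G$ to $Q$. Such a curve gives a
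point $x$ over $L=\Omega(t)^{\perf}$. Take $V^{\dagger}$ as in (\ref{twist}).
Its smooth $L$-point is the centre of a valuation of $L(V^{\dagger})$ with
residue field $L$. The centre of this valuation on $Q_L$ is an $L$-point over
$x$. It is defined over $\Omega(t^{1/q})$ for some $q$, and so gives a rational
curve mapping onto the given one.
\end{proof}

\begin{cor}\label{spread}
If $Z/k$ is projective and birationally chain connected, so is
$(Z_{k'})_{\red}$ for every field $k'\supset k$. Moreover, let $S$ be an
integral scheme of finite type over a field or over $\Z$, and let $\sZ\to S$ be
a projective morphism whose generic fibre is a birationally chain connected
variety. Then all reduced fibres over a dense open subset of $S$ are
birationally chain connected varieties.
\end{cor}

\begin{proof}
The condition in (\ref{onemodel}) is preserved by extension of $\Omega$, which
gives the first statement. Its converse is clear from the definition. For the
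second statement we may therefore replace $S$ by an integral scheme of finite
type dominating it. Apply (\ref{onemodel}) to the reduced geometric generic
fibre. After such a replacement, $V$ extends to a smooth projective family
$\sV\to S$ with geometrically connected fibres, with an action of $G$ and a
surjection $\sV/G\to\sZ$. After shrinking $S$, the fibres of $\sV/G$ are
rationally chain connected. For a geometric point $s$, the map
$\sV_s/G\to(\sV/G)_s$ is a finite universal homeomorphism. We conclude by
(\ref{easy}(1)) and (\ref{onemodel}).
\end{proof}

\begin{lem}\label{kmodels}
Let $Z$ be a projective $k$-variety. If every normal projective $k$-variety
birational to $Z$ is rationally chain connected, then $Z$ is birationally chain
connected.
\end{lem}

\begin{proof}
The normalization of $Z$ is geometrically connected, hence geometrically
irreducible. So $Z$ is geometrically irreducible. Every proper model over
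$\overline k$ is dominated by the base change of a geometrically integral
projective variety $Z'$ over a finite extension $k'$, with a birational
morphism $Z'\to (Z_{k'})_{\red}$. By flattening (\cite{RG}, I.5.2.2), there is
a normal projective model $V\to Z$ such that the main component $Z''$ of
$Z'\times_ZV$ is finite over $V$. Then $Z''\to(V_{k'})_{\red}$ is finite and
birational. Its target is geometrically unibranch because $V$ is normal, so it
is a universal homeomorphism. By (\ref{easy}(1)), $Z''$ is rationally chain
connected over $k'$, and so is its image $Z'$.
\end{proof}

\section{Sections over Curves}\label{section:curves}

\noindent In this section we prove Theorem (\ref{criterion}). The idea is as
follows. Take a section of $Y$ over a generic rational curve of high degree in
the base. Once we fix its values at a few points, its values at two further
points become independent generic points of one variety $W$. When these two
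points of the curve collide, a chain of rational curves appears between the two
values. The difficulty is to keep this chain inside one fibre, since the curve
in the base may break as well. We do this by prescribing jets of the curve in
the base, and by bounding the order of its base point through a dimension
count.

In the next two lemmas $U$ is an algebraically closed field with a valuation
$v$ of any rank and valuation ring $\sO$. A tilde denotes reduction. For
$z\in U$ and $\rho$ in the value group, the Gauss valuation $v_{z,\rho}$ on
$U(T)$ is given by
$$v_{z,\rho}\Big(\sum a_i(T-z)^i\Big)=\min_i\,(v(a_i)+i\rho).$$
Its residue field is a rational function field $\tilde U(\tau)$. So a morphism
$f:\P^1_U\to\P^r_U$ reduces at $v_{z,\rho}$ to a rational curve in
$\P^r_{\tilde U}$, possibly constant. Fix distinct $z,z'\in\sO$ with
$\rho_0=v(z-z')>0$. The valuations $v_{z,\rho}$ and $v_{z',\rho}$ with
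$\rho\geq\rho_0$ form the {\it path from $z$ to $z'$}.

\begin{lem}\label{chain}
The reductions of $f(z)$ and $f(z')$ are joined by a chain of rational curves,
each of which is the reduction of $f$ at a valuation on the path from $z$ to
$z'$.
\end{lem}

\begin{proof}
Represent $f$ by $\sum a_i(T-z)^i$ with $a_i\in U^{r+1}$ and $a_0\neq 0$. Let
$v(a_i)$ be the least valuation of an entry of $a_i$. For $a_i\ne0$ let
$\alpha_i$ be the reduction of the point $[a_i]$. Let $I(\rho)$ be the set of
indices minimizing $v(a_i)+i\rho$. The reduction of $f$ at $v_{z,\rho}$ takes
the value $\alpha_{\min I(\rho)}$ at $\tau=0$ and $\alpha_{\max I(\rho)}$ at
$\tau=\infty$.

Let $\rho_1<\dots<\rho_l$ be the values greater than $\rho_0$ for which
$I(\rho)$ has more than one element. The value group is divisible, so
$\min I(\rho_i)=\max I(\rho_{i+1})$ for $0\leq i<l$, and $\min I(\rho_l)=0$.
This joins $\alpha_0$, the reduction of $f(z)$, to the curve given by
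$v_{z,\rho_0}$. Do the same for $z'$, and note that
$v_{z,\rho_0}=v_{z',\rho_0}$.
\end{proof}

\noindent We write $\partial^{(i)}$ for the Hasse derivatives, so that
$\phi(T+\epsilon)=\sum_i\partial^{(i)}\phi(T)\,\epsilon^i$.

\begin{lem}\label{pade}
Let $j\geq1$ and $c\geq 0$. Let $P,Q,g\in\sO[T]$ satisfy
$$P\equiv gQ \mod \big((T-z)(T-z')\big)^{j+c},$$
and assume that $\tilde Q$ vanishes to order at most $c$ at $\tilde z$. Then
for $i<j$, at every valuation on the path from $z$ to $z'$, the function
$\partial^{(i)}(P/Q)$ reduces to the constant
$\partial^{(i)}\tilde g(\tilde z)$.
\end{lem}

\begin{proof}
By symmetry take $w=v_{z,\rho}$, and choose $\lambda\in U$ with
$v(\lambda)=\rho$. If $\phi$ is a nonzero polynomial, then
$\phi(T+\lambda\epsilon)/\phi(T)$ is a power series in $\epsilon$ with constant
term $1$ and $w$-integral coefficients. Such series form a group, so the same
holds for rational functions. Hence
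$w(\partial^{(i)}\phi)\geq w(\phi)-i\rho$ for all $\phi\in U(T)$.

Take $\phi=P/Q-g$. We have $w(P-gQ)\geq(j+c)\rho$ and $w(Q)\leq c\rho$.
Therefore $w(\partial^{(i)}\phi)\geq(j-i)\rho>0$. Finally, $T$ reduces to
$\tilde z$, so $\partial^{(i)}g$ reduces to $\partial^{(i)}\tilde g(\tilde z)$.
\end{proof}

\noindent We first prove (\ref{criterion}) over a rational function field,
where one explicit curve suffices. Given $n\geq0$, put
$$c=n(n+2),\qquad J=1+(n+1)c,\qquad M=(n+1)^2+1,\qquad D=MJ.$$

\begin{prop}\label{specialcase}
Let $\kappa\subset\Omega$ be algebraically closed fields, let
$k=\kappa(t_1,\dots,t_N)$ with $N\geq1$, and let $Y\subset\P^r_k$ be a closed
subscheme of dimension at most $n$. Let $P=(P_0,\dots,P_N)$ be a tuple of
polynomials of degree $D$ in $\Omega[T]$ whose coefficients are algebraically
independent over $\kappa$. Embed $k$ in $\Omega(T)$ by sending
$(t_1,\dots,t_N)$ to
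$$\gamma=(P_1/P_0,\dots,P_N/P_0).$$
If there is a point $s\in Y(\Omega(T))$, then $Y$ has a birationally chain
connected subvariety.
\end{prop}

\begin{proof}
Let $z_1,\dots,z_M$ be independent variables and let $U$ be an algebraic
closure of $\Omega(z_1,\dots,z_M)$. For $1\leq j\leq J$ put
$$u^j(T)=\big(T,\gamma(T),\dots,\partial^{(j-1)}\gamma(T)\big),\qquad
x^j(T)=\big(u^j(T),s(T)\big).$$
These are $\Omega(T)$-points of $\A^{1+Nj}$ and of $\A^{1+Nj}\times\P^r$.

\medskip
\noindent{\it Step (1). Two independent values.}
This step follows the familiar construction of an independent sequence from an
indiscernible one in model theory. Write $u_i=u^J(z_i)$, $x_i=x^J(z_i)$ and
$a=1+NJ$. Transcendence degrees of fields generated by these points are
unchanged by permuting the indices. Since $MJ\leq D$, Hermite interpolation
shows that the $Ma$ coordinates of $u_1,\dots,u_M$ are algebraically
independent over $\kappa$.

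We claim that for $m\leq n+1$ the coordinates of $u_{m+1}$ are algebraically
independent over $\kappa(x_1,\dots,x_m)$. If not, the same failure occurs for
every $u_i$ with $i>m$, and
\begin{align*}
Ma&\leq\trdeg_\kappa\kappa(x_1,\dots,x_m,u_{m+1},\dots,u_M)\\
&\leq m(a+n)+(M-m)(a-1)=Ma+m(n+1)-M.
\end{align*}
This contradicts $M>(n+1)^2$.

Let $\delta_m$ be the transcendence degree of $x_{m+1}$ over
$\kappa(x_1,\dots,x_m)$. By symmetry and the claim,
$$a+n\geq\delta_0\geq\delta_1\geq\dots\geq\delta_{n+1}\geq a.$$
So we can fix $m\leq n$ with $\delta_m=\delta_{m+1}$. Let $F\subset U$ be the
algebraic closure of $\kappa(x_1,\dots,x_m)$, and put $z=z_{m+1}$,
$z'=z_{m+2}$. Then the fields $F(x^J(z))$ and $F(x^J(z'))$ are algebraically
independent over $F$.

Let $E\subset U$ be the algebraic closure of $\Omega(z_1,\dots,z_m)$. It
contains $F$, and each of $T,z,z'$ is transcendental over it. Hence $x^J(T)$,
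$x^J(z)$ and $x^J(z')$ satisfy the same algebraic relations over $F$.

\medskip
\noindent{\it Step (2). The variety $W$.}
Let $e(j)$ be the transcendence degree of $s(z)$ over $F(u^j(z))$. This is a
nonincreasing function of $j$ with values in $[0,n]$. By the choice of $J$ we
can fix $j\geq 1$ with $j+c\leq J$ and $e(j)=e(j+c)$. Put $A=\A^{1+Nj}_F$, and
let $W\subset A\times\P^r$ be the $F$-variety with generic point $x^j(z)$. By
Step (1), $W$ dominates $A$ and
\begin{equation}\tag{$*$}
\trdeg_FF\big(x^{j+c}(z),x^{j+c}(z')\big)=2\dim W+2Nc.
\end{equation}
The coordinates of $A$ which record $\gamma$ give an inclusion $k\subset F(A)$.
The generic fibre $W_\eta$ of $W\to A$ is a subvariety of $Y\otimes_kF(A)$.

We will show that $W_\eta$ is birationally chain connected. Let $V$ be a
projective $F(A)$-variety birational to $W_\eta$, and let $\omega$ be any point
of the scheme $V\times_{F(A)}V$. By (\ref{kmodels}), it suffices to find, over
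some algebraically closed field, a pair of points of $V$ which lies over
$\omega$ and is joined by a chain of rational curves in $V$.

Extend $V$ to a variety $\sV$ projective over $A$. Since $\sV$ is birational to
$W$, the point $x^j(T)$ lifts to a point $\xi(T)\in\sV(E(T))$. Let $\sV^\circ$
be the part of $\sV$ over a dense open subset of $A$ over which $\sV$ is flat.

\medskip
\noindent{\it Step (3). The collision.}
Let $H$ be the affine space over $F$ of triples $(\zeta,\zeta',h)$, where
$\zeta,\zeta'\in\A^1$ and $h$ is an $N$-tuple of polynomials of degree less
than $2(j+c)$. Define $H\to A\times_FA$ by
$$(\zeta,\zeta',h)\mapsto
\Big(\big(\zeta,(\partial^{(i)}h(\zeta))_{i<j}\big),\
\big(\zeta',(\partial^{(i)}h(\zeta'))_{i<j}\big)\Big).$$
Its generic fibre is an affine space of dimension $2Nc$, and it maps the locus
$\zeta=\zeta'$ onto the diagonal. Put
$$\sP=(\sV^\circ\times_F\sV^\circ)\times_{A\times A}H.$$
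This scheme is flat over $H$. Its generic fibre over $H$ is integral, because
$\sV^\circ\times_F\sV^\circ$ is integral and $F(H)$ is purely transcendental
over $F(A\times A)$. Thus $\sP$ is integral, of dimension $2\dim W+2Nc$.

Let $g=(g_1,\dots,g_N)$ be the tuple of polynomials of degree less than
$2(j+c)$ which agrees with $\gamma$ modulo $((T-z)(T-z'))^{j+c}$. By $(*)$, the
$U$-point $(\xi(z),\xi(z'),(z,z',g))$ of $\sP$ is generic. So $F(\sP)$ is a
subfield of $U$. Let $K\subset U$ be its algebraic closure.

The fibre of $\sV^\circ\times_F\sV^\circ$ over the generic point of the
diagonal is $V\times_{F(A)}V$. Hence $\omega$ lifts to a point of $\sP$. Choose
a valuation ring $\sO_K$ of $K$ dominating the local ring of this point. Then
\begin{enumerate}
\item[(i)] $\sO_K$ contains $F$, $z$, $z'$ and the coefficients of $g$,
\item[(ii)] $\tilde z=\tilde z'$, and
$\tilde u=(\tilde z,(\partial^{(i)}\tilde g(\tilde z))_{i<j})$ is a generic
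point of $A$, and
\item[(iii)] the reduction of $(\xi(z),\xi(z'))$ lies over $\omega$.
\end{enumerate}

\medskip
\noindent{\it Step (4). Bounding the base point.}
We extend the valuation to $U$ so that (\ref{pade}) applies. Put
$$\Pi=\big((T-z)(T-z')\big)^{j+c}\prod_{i=1}^m(T-z_i)^J,\qquad
\ell=\deg\Pi\leq D.$$
The $z_i$ here are distinct elements of $F$, and $\tilde z$ is transcendental
over $F$. So the $m+1$ displayed factors of $\Pi$ are pairwise comaximal in
$\sO_K[T]$. The Taylor coefficients of $\gamma$ of order less than $J$ at
$z_1,\dots,z_m$ lie in $F$. By (i) and the Chinese remainder theorem there are
$G_1,\dots,G_N\in\sO_K[T]$ with $P_\nu\equiv G_\nu P_0$ modulo $\Pi$.

Let $\Gamma$ be the module of tuples $(Q_0,\dots,Q_N)$ of polynomials of degree
at most $D$ over $\sO_K$ such that $Q_\nu\equiv G_\nu Q_0$ modulo $\Pi$ for
$1\leq\nu\leq N$. It is free of rank $(N+1)(D+1)-N\ell$. As coordinates one can
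take the coefficients of $Q_0$, together with those of the quotients of
$Q_1,\dots,Q_N$ on division by the monic polynomial $\Pi$. We have
$P\in\Gamma\otimes U$.

The definition of $K$ gives $\trdeg_\kappa K\leq(m+2)(1+n)+N\ell$. On the other
hand $K(P)$ contains the algebraically independent elements
$z_1,\dots,z_{m+2}$ and the coefficients of $P$. Therefore
$$\trdeg_KK(P)\geq(N+1)(D+1)-N\ell-(m+2)n\geq\rank\Gamma-c.$$
Let $\Sigma$ be the reduced closure of the point $[P]$ in the projective space
of lines in $\Gamma$. Its generic fibre over $\sO_K$ has codimension at most
$c$. The graded pieces of its homogeneous coordinate ring are finitely
generated and torsion free over $\sO_K$, hence free. So its special fibre has
the same Hilbert function, and also has codimension at most $c$.

In the special fibre of the projective space, the condition that $\tilde Q_0$
vanish to order greater than $c$ at $\tilde z$ defines a linear subspace of
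codimension $c+1$. Choose a point of the special fibre of $\Sigma$ outside it,
and a valuation ring $\sO$ of $U$ dominating the local ring of $\Sigma$ at this
point. Then $\sO$ dominates $\sO_K$. After multiplying $P$ by a scalar, which
does not change $\gamma$, we have
\begin{enumerate}
\item[(iv)] $P_0,\dots,P_N\in\sO[T]$, and $\tilde P_0$ vanishes to order at
most $c$ at $\tilde z$.
\end{enumerate}

\medskip
\noindent{\it Step (5). The chain.}
Embed $\sV$ as an open subset of a projective $F$-variety $\overline{\sV}$ with
a morphism to $\P^{1+Nj}_F\supset A$, so that $\sV$ is the preimage of $A$.
Regard $\xi$ as a morphism $\P^1_U\to\overline{\sV}_U$. By (\ref{chain}), the
reductions of $\xi(z)$ and $\xi(z')$ are joined by a chain of reductions of
$\xi$ along the path from $z$ to $z'$. Apply (\ref{pade}) to $P_\nu,P_0,g_\nu$
for each $\nu$. It shows that along the whole path $u^j(T)$ reduces to the
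constant $\tilde u$. So the chain lies in the fibre of $\sV$ over $\tilde u$,
which by (ii) is $V\otimes_{F(A)}\tilde U$. By (iii) its pair of end points lies
over $\omega$. This proves that $W_\eta$ is birationally chain connected.

\medskip
\noindent{\it Step (6). Descent to $k$.}
Let $B$ be the polynomial ring over $F$ in the coordinates of $A$ other than
$t_1,\dots,t_N$. Then $F(A)$ is the fraction field of $k\otimes_\kappa B$. So
$W_\eta$ is defined over the function field of $S_k$, where $S$ is the spectrum
of a finitely generated $\kappa$-subalgebra of $B$. Take its closure in
$Y\times_kS_k$. By (\ref{spread}), the reduced fibres over a dense open subset
of $S_k$ are birationally chain connected varieties. Since $\kappa$ is
algebraically closed, $S(\kappa)$ is Zariski dense in $S_k$. So this open set
has a $k$-point, and the reduced fibre over it is the required subvariety
of $Y$.
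\end{proof}

\begin{proof}[Proof of (\ref{criterion})]
By Chow's lemma and Noetherian induction, there is a morphism from a projective
$k$-scheme to $Y$ which is surjective on points over every field. By
(\ref{easy}(2)) we may thus assume that $Y$ is projective. If $k=\kappa$, take a
closed point. Otherwise $k$ is finite and separable over a field
$k_1=\kappa(t_1,\dots,t_N)$. Let $Y_1$ be the Weil restriction of $Y$ to $k_1$.
It is projective.

Embed $k_1$ in $L=\Omega(T)$ as in (\ref{specialcase}), with $n=\dim Y_1$. The
algebra $L^{\perf}\otimes_{k_1}k$ is a product of perfect closures of function
fields of curves over $\Omega$. Hence $Y_1(L^{\perf})\neq\emptyset$. So for some
power $Y_1\to Y_1^{(q)}$ of the relative Frobenius (the identity in
characteristic zero), $Y_1^{(q)}$ has an $L$-point. By (\ref{specialcase}),
$Y_1^{(q)}$ has a birationally chain connected subvariety. Its reduced preimage
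$Z_1\subset Y_1$ has the same property by (\ref{easy}(3)). Finally take the
image of $(Z_1\otimes_{k_1}k)_{\red}$ under the natural map
$Y_1\otimes_{k_1}k\to Y$, and apply (\ref{spread}) and (\ref{easy}(2)).
\end{proof}

\section{Degenerations of Separably Rationally Connected Varieties}\label{section:deg}

\noindent In this section we check the hypothesis of (\ref{criterion}) for a
degeneration. The following lemma is a valuative form of the argument in
\cite{St}.

\begin{lem}\label{lift}
Let $L$ be the function field of a curve over an algebraically closed field
$\Omega$. Let $\Lambda$ be a field, or a discrete valuation ring of
characteristic zero with finite residue field, and let $\Lambda\to L$ be a local
homomorphism. Let $S$ be an integral smooth $\Lambda$-scheme and $X\to S$ a
proper morphism whose generic fibre is smooth, projective and separably
rationally connected. Then every $\Lambda$-morphism $\Spec L\to S$ lifts
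to $X$.
\end{lem}

\begin{proof}
Choose an algebraically closed, nontrivially valued field $K$ with residue field
$\Omega$ as follows. If $\Lambda$ is a field, take an algebraic closure of
$\Omega((t))$. Otherwise the image of $\Lambda$ in $L$ is finite, so lies in
$\Omega$. In this case we take an extension of the valued field
${\rm Frac}(\Lambda)$ which induces the given map $\Lambda\to\Omega$.

Write $L$ as a finite separable extension of $\Omega(T)$. Give $K(T)$ the Gauss
valuation, and let $\sL$ be the unramified extension of its henselization with
residue field $L$. The map $\Lambda\to L$ lifts to an injection
$\Lambda\to\sO_{\sL}$. When $\Lambda$ is a field, this holds because Hensel's
lemma extends $\Omega(T)\subset\sO_{\sL}$ to an embedding of $L$.

Let $S^\circ\subset S$ be a dense open set over which the fibres of $X$ are
smooth, projective and separably rationally connected. After shrinking $S$
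around the given point, there is an \'etale morphism $S\to\A^d_\Lambda$. The
$\sO_{\sL}$-points of $\A^d$ which lift the image of our $L$-point are Zariski
dense in $\A^d_{\sL}$. By Hensel's lemma each of them comes from an
$\sO_{\sL}$-point of $S$ lifting our $L$-point. The image of
$(S\setminus S^\circ)_{\sL}$ in $\A^d_{\sL}$ has dimension less than $d$. So we
can choose a lift $\Spec\sO_{\sL}\to S$ whose generic point maps to $S^\circ$.

The field $\sL$ is a union of function fields of curves over $K$. By
(\ref{djs}), the fibre of $X$ over $\sL$ has an $\sL$-point. By properness this
point specializes to the desired $L$-point.
\end{proof}

\begin{proof}[Proof of (\ref{main})]
If $R$ contains a field, let $\Lambda$ be its prime field. Otherwise let
$\Lambda$ be the discrete valuation ring in hypothesis (1), which then has
characteristic zero. The map $\Lambda\to R$ is flat, and its fibres are regular
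schemes over perfect fields. By (\ref{popescu}), $X\times_C\Spec R$ is pulled
back from a proper morphism $X_S\to S$, where $S$ is an integral affine smooth
$\Lambda$-scheme. We can choose $S$ so that $X_S$ is smooth and projective over
a neighbourhood of the image of the generic point of $\Spec R$. By openness,
the generic fibre of $X_S\to S$ is separably rationally connected.

Let $\kappa\subset k$ be the algebraic closure of the prime field. Let
$k_0\subset k$ be generated by $\kappa$ and the image of $\sO(S)$. It is
finitely generated over $\kappa$. Put $Y=X_S\times_S\Spec k_0$, so that
$X_0=Y\otimes_{k_0}k$. By (\ref{lift}), $Y$ satisfies the hypothesis of
(\ref{criterion}). So $Y$ has a birationally chain connected subvariety, and by
(\ref{spread}) so has $X_0$.
\end{proof}

\begin{proof}[Proof of (\ref{quotcor})]
We apply (\ref{criterion}) to $X_0$. Let $k(0)\subset L$ be an embedding as in
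that theorem. By (\ref{twist}), over a finite purely inseparable extension $L'$
of $L$ there is a smooth variety $S$ dominating $C_{L'}$, with an $L'$-point
over the given point of $C$. The field $L'$ is again the function field of a
curve. Applying (\ref{lift}) to $X\times_CS\to S$, with $\Lambda=L'$, gives
$X_0(L')\neq\emptyset$.
\end{proof}

\begin{proof}[Proof of (\ref{cicor})]
There are finitely many choices of the degrees, so we fix them. Let
$\sX\to\A^d_\Z$ be the universal zero locus and let $S\subset\A^d_\Z$ be an
integral closed subscheme, with function field $K$. By Noetherian induction it
suffices to find an $m$ which works for the $k$-points of a dense open subset
of $S$. We then take the product of the finitely many integers obtained.

If $K$ has characteristic zero, apply (\ref{hx}) to the universal family over
$\Q$, whose generic fibre is a point or a smooth Fano variety. It gives a
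rationally connected subvariety of $\sX_K$. By (\ref{spread}) we can take $m=1$.

If $K$ has characteristic $p$, the Tsen--Lang theorem shows that
(\ref{criterion}) applies to $\sX$ over the compositum $K\overline{\F}_p$. The
resulting subvariety is defined over $K\F_q$ for some $q$. After shrinking $S$,
it spreads out by (\ref{spread}) over a connected component of $S\otimes\F_q$.
If $k\supset\F_q$, every $k$-point of $S$ lifts to this component. So we can
take $m=q-1$.
\end{proof}

\section{Large Residue Characteristic}\label{section:large}

\noindent In this section we prove Theorem (\ref{large}). Ultraproducts were
used to find points over $\Q_p^{\rm nr}$ by Duesler and Knecht \cite{DK}. The
reduction to a bounded family of Fano varieties is due to Pieropan \cite{Pi}.
We combine these methods with (\ref{kartas}), and apply them to a residue field
built from function fields of separably rationally connected varieties.

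\begin{prop}\label{points}
For every $n$ there is an integer $p_0(n)$ with the following property. Let $K$
be a henselian valued field of characteristic zero with divisible value group,
whose residue field is geometrically-$C_1$ of characteristic greater than
$p_0(n)$. Then every smooth projective rationally connected $K$-variety of
dimension at most $n$ has a $K$-point.
\end{prop}

\begin{proof}
{\it Step (1).} By (\ref{mmp}), a fixed multiple of the anticanonical class
embeds all terminal Fano varieties of dimension at most $n$, with finitely many
Hilbert polynomials. This embedding is defined over the ground field. Stratify
the corresponding Hilbert schemes over $\Q$, resolve the families with
geometrically integral fibres, and keep the strata with rationally connected
fibres. We obtain a $\Q$-scheme $S$ of finite type and a smooth projective
family $\sX\to S$ of rationally connected varieties with the following
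property. Over any field $K$ of characteristic zero, every terminal Fano variety
of dimension at most $n$ is birational to $\sX_s$ for some $s\in S(K)$.

{\it Step (2).} We choose $p_0(n)$ so that $\sX(K)\to S(K)$ is surjective for
all $K$ as in the statement. If this were impossible, there would be
counterexamples $K_i$ whose residue characteristics tend to infinity. A
nonprincipal ultraproduct $K^*$ of the $K_i$ is henselian with divisible value
group, and its residue field has characteristic zero. By the two parts of
(\ref{kartas}), $K^*$ is geometrically-$C_1$. So $\sX(K^*)\to S(K^*)$ is
surjective, which contradicts \L o\'s's theorem.

{\it Step (3).} We find a $K$-point on a variety $X$ as in the statement by
induction on $\dim X$, the case of dimension zero being trivial. By
(\ref{mmp}), $X$ is birational to a terminal Mori fibre space. If its base is a
point, then $X$ is birational to some $\sX_s$, and has a $K$-point by Step (2)
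and the Lang--Nishimura lemma.

Otherwise there are a birational morphism $X'\to X$ and a surjective morphism
$X'\to Y$ of smooth projective varieties, with rationally connected generic
fibre and $0<\dim Y<\dim X$. By induction $Y$ has a $K$-point. By (\ref{hx}),
the fibre over it has a rationally connected subvariety, necessarily of
dimension less than $\dim X$. By induction a resolution of this subvariety has a
$K$-point. Hence so has $X$.
\end{proof}

\begin{lem}\label{closure}
Every field $k$ has a geometrically-$C_1$ extension $k_\infty$ such that each
finite subset of $k_\infty$ lies in a subfield which is the function field of a
rationally connected $k$-variety.
\end{lem}

\begin{proof}
Put $k_0=k$. Choose one variety in each isomorphism class of smooth projective
separably rationally connected $k_i$-varieties. Let $k_{i+1}$ be the fraction
field of the tensor product over $k_i$ of their function fields. Then
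$k_\infty=\bigcup k_i$ is geometrically-$C_1$.

Call an extension of $k$ a {\it tower} if it is obtained in finitely many steps,
each passing to the function field of a smooth projective separably rationally
connected variety. A finite subset of $k_{i+1}$ lies in $k_i(V)$, where $V$ is a
finite product of the chosen varieties. Both $V$ and the subset are defined
using finitely many elements of $k_i$. By induction on $i$, every finite subset
of $k_i$ lies in a tower contained in $k_i$.

It remains to see that a tower is the function field of a rationally connected
variety. Let $Z'\to Z$ be a morphism of projective varieties, with $Z$
rationally connected and with smooth separably rationally connected generic
fibre. Given two general geometric points of $Z'$, join their images by a
rational curve. By (\ref{djs}) there is a section over this curve through the
two points. So $Z'$ is rationally connected, and we conclude by induction.
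\end{proof}

\begin{proof}[Proof of (\ref{large})]
Take $p_0(n)$ from (\ref{points}). Put $k=k(0)$ and let $k_\infty$ be as in
(\ref{closure}). The regular local ring $\sO_{C,0}$ is dominated by a valuation
ring of its fraction field with residue field $k$, namely the one defined by the
lexicographic order on a regular system of parameters. Extend this valued field
to a henselian valued field $K$ with divisible value group and residue field
$k_\infty$.

By (\ref{points}), a smooth projective resolution of the generic fibre of $\pi$
has a $K$-point. Since $\pi$ is proper, its image in $X$ specializes to a
$k_\infty$-point of $X_0$. By (\ref{closure}) this point comes from a rational
map $Z\dashrightarrow X_0$, where $Z$ is a rationally connected $k$-variety. The
closure of the image is the required subvariety.
\end{proof}

\end{document}
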